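\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{{\rm PSH}}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\diam}{diam}

\subjclass[2010]{32W20, 32U05, 32Q15}
\keywords{Complex Monge-Amp\`ere equations, Mean field equations, Uniqueness, Ricci iteration}

\begin{document}

\title[Monge-Amp\`ere mean field equations by contraction]{A short proof of existence and uniqueness for complex Monge-Amp\`ere mean field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Lu and Phung on the unique solvability of complex Monge-Amp\`ere mean field equations with small parameter, on compact K\"ahler manifolds and in bounded hyperconvex domains. In both settings the comparison principle shows that the Ricci iteration contracts oscillations. This yields existence and uniqueness at once.
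\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. The K\"ahler-Einstein problem on $X$ leads to the equation
\begin{equation}\label{eq: compact}
(\omega+dd^c\varphi)^n=e^{-\gamma\varphi}f\omega^n,
\end{equation}
where $dd^c=\frac{i}{\pi}\partial\bar\partial$ and the unknown $\varphi$ is $\omega$-plurisubharmonic. The case $\gamma\leq 0$ goes back to Aubin \cite{Aub78} and Yau \cite{Yau78}, and the theory for $L^p$ densities to Ko{\l}odziej \cite{Kol98}. For $\gamma>0$ there may be many solutions, as happens on projective space. Lu and Phung showed that this does not occur when $\gamma$ is small.

\begin{theorem}[{\cite[Theorem 1.1]{LP25}}]\label{thm: compact}
Let $p>1$ and let $f\in L^p(X,\omega^n)$ be a probability density. There is $\gamma_0=\gamma_0(X,\omega,n,p,\|f\|_p)>0$ such that, for $0<\gamma<\gamma_0$, exactly one bounded $\omega$-plurisubharmonic function solves \eqref{eq: compact}. This function is continuous.
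\end{theorem}

The proof in \cite{LP25} takes existence from the variational method of \cite{BBGZ13}. It derives uniqueness from a stability theorem, which bounds the distance between the potentials of two densities $f,g$ by $C\|f^{1/n}-g^{1/n}\|_{np}$. That theorem rests in turn on a second one, for the equation with $\gamma=-1$. Dang, Zhang and Zhou \cite{DZZ26} recently extended the result to big classes. They prove the same two stability theorems, the first by means of quasi-plurisubharmonic envelopes, and obtain existence from Schauder's theorem.

In a bounded hyperconvex domain $\Omega\subset\mathbb C^n$, with Lebesgue measure $dV$, the corresponding problem is
\begin{equation}\label{eq: local}
(dd^c\varphi)^n=\frac{e^{-\gamma\varphi}f\,dV}{\int_\Omega e^{-\gamma\varphi}f\,dV},\qquad \varphi\in\PSH(\Omega)\cap L^\infty,\qquad \varphi|_{\partial\Omega}=0 .
\end{equation}
It was studied in \cite{GKY13} and \cite{BB22}. For the ball and constant $f$, the uniqueness conjectured by Berman and Berndtsson has now been proved in \cite{CM26} and \cite{DWWZ26}. General domains and densities are covered by the second main result of Lu and Phung.

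\begin{theorem}[{\cite[Theorem 1.2]{LP25}}]\label{thm: local}
Let $p>1$ and let $f\in L^p(\Omega,dV)$ be a probability density. There is $\gamma_0=\gamma_0(n,p,\|f\|_p,\diam\Omega)>0$ such that, for $0<\gamma<\gamma_0$, the problem \eqref{eq: local} has exactly one solution. It is continuous on $\overline\Omega$.
\end{theorem}

Here the proof in \cite{LP25} combines the variational method, maximal solutions of a non-normalized equation, an auxiliary Dirichlet problem, and the mixed Monge-Amp\`ere inequalities.

We prove both theorems by one argument. Let $T(u)$ be the potential of the probability density proportional to $e^{-\gamma u}f$. This is the Ricci iteration of Rubinstein \cite{Rub08} and Keller \cite{Kel09}, used in domains in \cite{GKY13}. The densities attached to $u$ and $v$ differ by a factor $e^F$ with $\Osc F=\gamma\Osc(u-v)$, where $\Osc=\sup-\inf$. So it is enough to know that multiplying a density by $e^F$ changes its potential by a function of oscillation at most $C\Osc F$. Then $T$ is a contraction for small $\gamma$, and Banach's theorem concludes. Neither of the two stability theorems is needed, and no envelope, finite energy class, or prior existence result for $\gamma\neq0$ is used.

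In a domain, the required estimate follows by scaling (Lemma \ref{lem: local}). This is the classical way of treating monotone homogeneous maps: $\Osc F$ is Hilbert's projective distance between the two densities, as in \cite{Bir57}. On a manifold, the estimate (Lemma \ref{lem: compact}) is essentially the statement of the first step in the proof of \cite[Theorem 3.2]{LP25}. We prove it in full with one barrier, of the type introduced by Ko{\l}odziej \cite{Kol03}. Where those papers concentrate the auxiliary measure on a sublevel set, we weight it by the difference of the two potentials itself; auxiliary equations built from the unknown are familiar from \cite{GPT23}. Our contribution is this short proof, together with the observation that the estimate alone gives the whole theorem.

\medskip

Theorem \ref{thm: local} is proved in Section \ref{sect: local} and Theorem \ref{thm: compact} in Section \ref{sect: compact}. Each section starts with the classical facts it uses. We do not discuss the Hermitian variant in \cite[Section 4]{LP25}.

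\section{Mean field equations in hyperconvex domains}\label{sect: local}

Let $\Omega\subset\mathbb C^n$ be a bounded hyperconvex domain. Denote by $\mathcal T_0$ the set of bounded plurisubharmonic (psh) functions $u$ in $\Omega$ which tend to $0$ at $\partial\Omega$ and satisfy $\int_\Omega(dd^cu)^n\leq1$. These functions are nonpositive. We use three facts.

\begin{enumerate}
\item[(A)] \emph{Comparison principle} \cite{BT82}. Let $u,v$ be bounded and psh, with $\liminf_{z\to\partial\Omega}(u-v)\geq0$. If $(dd^cu)^n\leq(dd^cv)^n$, then $u\geq v$.

\item[(B)] \emph{Exponential integrability} \cite[Theorem B]{ACKPZ09}. There is a constant $A=A(n,\diam\Omega)$ such that $\int_\Omega e^{-nu}dV\leq A$ for all $u\in\mathcal T_0$.

\item[(C)] \emph{The Dirichlet problem} \cite{Kol96,Kol98,Blo96}. Let $q>1$ and $0\leq g\in L^q(\Omega)$. There is a unique $U(g)\in\PSH(\Omega)\cap C(\overline\Omega)$ which vanishes on $\partial\Omega$ and solves $(dd^cU(g))^n=g\,dV$. Moreover $U(g)\geq-C\|g\|_q^{1/n}$, with $C=C(n,q,\diam\Omega)$.
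\end{enumerate}

Since (C) is usually stated for strictly pseudoconvex domains, we recall how the general case follows. For $g\in C(\overline\Omega)$ the solution exists by \cite{Blo96}. Given two such densities, let $\psi\leq0$ be Ko{\l}odziej's solution for ${\bf 1}_\Omega|g_1-g_2|$ in a ball of radius $2\diam\Omega$ containing $\Omega$. By (A) we have $U(g_1)+\psi\leq U(g_2)$, so by symmetry $\|U(g_1)-U(g_2)\|_\infty\leq C\|g_1-g_2\|_q^{1/n}$. Now (C) follows by density, because the Monge-Amp\`ere operator is continuous under uniform convergence.

\begin{lemma}\label{lem: local}
Let $g_1,g_2\in L^q(\Omega)$ be probability densities with $g_1=e^Fg_2$, where $F$ is bounded. If $u=U(g_1)$ and $v=U(g_2)$ are bounded below by $-M$, then
\[
\Osc(u-v)\leq\frac Mn\Osc F .
\]
\end{lemma}

\begin{proof}
Put $a=\sup F$. Since $g_1$ and $g_2$ have the same mass, $a\geq0$. The Monge-Amp\`ere density of $e^{-a/n}u$ is $e^{-a}g_1\leq g_2$, so $v\leq e^{-a/n}u$ by (A). Hence
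\[
v-u\leq(1-e^{-a/n})|u|\leq\frac Mn\sup F .
\]
In the same way $u-v\leq\frac Mn\sup(-F)$. Take suprema and add.
\end{proof}

\subsection*{Proof of Theorem \ref{thm: local}}
Set $q=\frac{2p}{p+1}>1$ and $r=\frac{2p}{p-1}$, so that $\frac1q=\frac1p+\frac1r$. Let $0<\gamma\leq n/r$. For $u\in\mathcal T_0$ define
\[
g_u=\frac{e^{-\gamma u}f}{\int_\Omega e^{-\gamma u}f\,dV}.
\]
The denominator is at least $1$, so H\"older's inequality and (B) give
\begin{equation}\label{eq: Holder}
\|g_u\|_q\leq\|e^{-\gamma u}\|_r\|f\|_p\leq A^{1/r}\|f\|_p=:B .
\end{equation}
By (C), the formula $T(u)=U(g_u)$ defines a map $T:\mathcal T_0\to\mathcal T_0\cap C(\overline\Omega)$, and $T(u)\geq-M$ with $M=CB^{1/n}$. Every solution of \eqref{eq: local} lies in $\mathcal T_0$, so by (A) the solutions are exactly the fixed points of $T$.

For $u,v\in\mathcal T_0$ we have $\inf(u-v)\leq0\leq\sup(u-v)$, and therefore
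\begin{equation}\label{eq: metric}
\|u-v\|_\infty\leq\Osc(u-v)\leq2\|u-v\|_\infty .
\end{equation}
The set $\mathcal T_0$ is closed under uniform limits, since total mass is lower semicontinuous under weak convergence. Thus $\Osc(u-v)$ is a complete metric on $\mathcal T_0$. Finally $g_u=e^Fg_v$ with $F=\gamma(v-u)+{\rm const}$, so Lemma \ref{lem: local} gives
\[
\Osc\bigl(T(u)-T(v)\bigr)\leq\frac{\gamma M}{n}\Osc(u-v).
\]
For $\gamma<\gamma_0:=\min(n/r,\,n/M)$ the map $T$ is a contraction, and it has exactly one fixed point. \qed

\section{Contraction and uniqueness on compact K\"ahler manifolds}\label{sect: compact}

Write $\omega_u=\omega+dd^cu$, and let $\mathcal P$ be the set of bounded $\omega$-psh functions $u$ with $\sup_Xu=0$. We may assume that $\int_X\omega^n=1$. Indeed, rescaling $\omega$ in \eqref{eq: compact} rescales $\varphi$ and $\gamma$, and multiplying $f$ by a constant translates $\varphi$. We use the global versions of (A), (B), (C), and one more fact.

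\begin{enumerate}
\item[(a)] \emph{Comparison principle} \cite{Kol03,GZ17}. For bounded $\omega$-psh functions $u,v$ we have $\int_{\{u<v\}}\omega_v^n\leq\int_{\{u<v\}}\omega_u^n$.

\item[(b)] \emph{Exponential integrability} \cite{Tia87,GZ17}. There are $\alpha,A>0$, depending only on $(X,\omega)$, such that $\int_Xe^{-\alpha u}\omega^n\leq A$ for all $u\in\mathcal P$.

\item[(c)] \emph{The Calabi-Yau equation} \cite{Kol98,Blo03}. Let $q>1$ and let $g$ be a probability density with $\|g\|_q\leq B$. There is a unique $U(g)\in\mathcal P$ with $\omega_{U(g)}^n=g\omega^n$. It is continuous, and $U(g)\geq-M(q,B)$, where $M(q,B)>0$ depends only on $X,\omega,q,B$.

\item[(d)] \emph{Concavity of $\log\det$} \cite{Kol03,Din09}. Let $u,v$ be bounded and $\omega$-psh, with $\omega_u^n\geq g\omega^n$ and $\omega_v^n\geq h\omega^n$, where $0\leq g,h\in L^1$. Then
\[
\omega_{(1-s)u+sv}^n\geq g^{1-s}h^s\omega^n,\qquad 0<s<1 .
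\]
\end{enumerate}

The references for (d) state that $\omega_u^k\wedge\omega_v^{n-k}\geq g^{k/n}h^{1-k/n}\omega^n$. The form above follows by the binomial formula and the arithmetic-geometric mean inequality.

\begin{lemma}\label{lem: compact}
Let $g_1,g_2$ be probability densities of $L^q$ norm at most $B$, with $g_1=e^Fg_2$, where $F$ is bounded. Put $u=U(g_1)$, $v=U(g_2)$ and $M=M(q,2B+1)$. Then
\[
\Osc(u-v)\leq90M\Osc F .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=\Osc F$. Since $g_1$ and $g_2$ have the same mass, $|F|\leq\varepsilon$. So both $\omega_u^n$ and $\omega_v^n$ lie between $\nu:=\min(g_1,g_2)\,\omega^n$ and $e^\varepsilon\nu$.

We may assume that $m:=\frac12\Osc(u-v)>0$. Note that $m\leq M$. Write
\[
v-u=a+mw,\qquad a\in\mathbb R,\quad \max_Xw=1,\quad \min_Xw=-1 .
\]
Exchanging $u$ and $v$ changes the sign of $w$ and preserves $\nu$, so we may also assume that $\int_Xw\,d\nu\leq0$. By (c) there is a continuous $\psi\in\mathcal P$ with
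\[
\omega_\psi^n=\tfrac34(1+w)\,\nu+c\,\omega^n ,
\]
where the constant $c\in[\frac14,1]$ makes the total mass equal to $1$. The density on the right has $L^q$ norm at most $2B+1$, so $|\psi-v|\leq M$.

Set $s=\frac{m}{5M}\in(0,\frac15]$ and $\rho=(1-s)v+s\psi$. Consider the open set
\[
D=\Bigl\{u<\rho-a-\frac{3m}4\Bigr\}=\Bigl\{w+\frac{\psi-v}{5M}>\frac34\Bigr\}.
\]
It contains $\{w=1\}$, so it is not empty. It is contained in $\{w>\frac12\}$, where $\omega_\psi^n\geq\frac98\nu$. Since $\omega_v^n\geq\nu$, we obtain from (d) and (a)
\[
\Bigl(\frac98\Bigr)^s\nu(D)\leq\int_D\omega_\rho^n\leq\int_D\omega_u^n\leq e^\varepsilon\nu(D).
\]
The second term is positive, because $\omega_\rho^n\geq s^n\omega_\psi^n\geq s^nc\,\omega^n$. Hence $\nu(D)>0$, and $s\log\frac98\leq\varepsilon$. As $\log\frac98\geq\frac19$, we conclude that
\[
\Osc(u-v)=10Ms\leq90M\varepsilon .\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm: compact}}
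Take $q,r$ as in the proof of Theorem \ref{thm: local}, and let $0<\gamma\leq\alpha/r$. For $u\in\mathcal P$ put
\[
Z(u)=\int_Xe^{-\gamma u}f\omega^n\geq1,\qquad g_u=\frac{e^{-\gamma u}f}{Z(u)} .
\]
By (b), the bound \eqref{eq: Holder} holds, with $B=A^{1/r}\|f\|_p$. So $T(u)=U(g_u)$ defines a map $T:\mathcal P\to\mathcal P\cap C(X)$.

Write a bounded $\omega$-psh function as $\varphi=u+t$, with $u\in\mathcal P$ and $t\in\mathbb R$. If it solves \eqref{eq: compact}, then comparing total masses gives $e^{\gamma t}=Z(u)$. For this value of $t$, the equation reads $\omega_u^n=g_u\omega^n$, that is, $T(u)=u$. Thus the bounded solutions correspond bijectively to the fixed points of $T$, and they are continuous.

Two elements of $\mathcal P$ have the same supremum, so they satisfy \eqref{eq: metric}. Since $\mathcal P$ is closed under uniform limits, $\Osc(u-v)$ is a complete metric on $\mathcal P$. Lemma \ref{lem: compact}, applied with $F=\gamma(v-u)+{\rm const}$ and $M=M(q,2B+1)$, gives
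\[
\Osc\bigl(T(u)-T(v)\bigr)\leq90M\gamma\,\Osc(u-v).
\]
Hence $T$ has exactly one fixed point as soon as
\[
\gamma<\gamma_0:=\min\Bigl(\frac\alpha r,\ \frac1{90M}\Bigr),
\]
and $\gamma_0$ depends only on $X,\omega,n,p$ and $\|f\|_p$. \qed

\begin{remark}
In both settings the proof also constructs the solution. From any starting point $u$, the iterates $T^k(u)$ converge uniformly to the fixed point, with error $O\bigl((\gamma/\gamma_0)^k\bigr)$.
\end{remark}

\end{document}
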